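\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{factA}{Fact A}
\newtheorem*{factB}{Fact B}

\title[Steady solitons with cylindrical tangent flow: a short proof]
{A short proof of the structure theorem for four-dimensional steady
Ricci solitons with cylindrical tangent flow at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bamler, Chow, Deng, Ma and Zhang proved that a four-dimensional steady
soliton singularity model has a unique tangent flow at infinity. If this
flow is $(\Sph^3/\Gamma)\times\R$, they proved that near infinity the soliton
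consists of necks, has positive curvature operator, and has linear curvature
decay. We give a short proof of the full theorem, orbifolds included. It rests
on two elementary estimates. An explicit supersolution shows that the
conjugate heat kernel at time $-\tau$ is centered on the level $\tau$ of the
potential. A second variation argument shows that the inner side of a neck is
compact.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^4,g,f)$ be a complete connected steady gradient Ricci soliton,
$\Ric=\nabla^2f$, on a smooth orbifold with isolated singularities. Write
$M_\reg$ for its regular part. Its Ricci flow is $g(t)=\Phi_t^*g$, where
$\Phi_t$ is the flow of $-\nabla f$. As in \cite{BCDMZ}, the soliton is a
\emph{singularity model} if it is not Euclidean space and $g(t)$ is a blow-up
limit, in the sense of Bamler's $\F$-convergence \cite{BamC}, of a Ricci flow
on a closed manifold over a finite time interval.

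Given a spherical space form $S=\Sph^3/\Gamma$, let $g_S$ be its metric of
sectional curvature $\frac14$, and let $\bar g=g_S+ds^2$ on $S\times\R$. Thus
$\Ric_{\bar g}=\frac12g_S$ and $R_{\bar g}=\frac32$. An
\emph{$\epsilon$-neck at scale $\sqrt\tau$} is an embedding
$\Psi\colon S\times[-\epsilon^{-1},\epsilon^{-1}]\to M_\reg$ such that
$\tau^{-1}\Psi^*g$ is $\epsilon$-close to $\bar g$ in
$C^{\lfloor1/\epsilon\rfloor}$. Its \emph{centers} are the points of
$\Psi(S\times\{0\})$.

\begin{theorem}[Bamler--Chow--Deng--Ma--Zhang \cite{BCDMZ}]\label{main}
Let $(M^4,g,f)$ be a complete steady gradient Ricci soliton on an orbifold with
isolated singularities, and suppose that it is a singularity model. Then its
tangent flow at infinity is unique. If this tangent flow is
$(\Sph^3/\Gamma)\times\R$, then:
\begin{enumerate}
\item[(a)] for every $\epsilon>0$, each point outside some compact set is the
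center of an $\epsilon$-neck;
\item[(b)] $C^{-1}r^{-1}\le|{\Rm}|\le Cr^{-1}$ outside a compact set, where $r$
is the distance from a fixed point;
\item[(c)] the curvature operator is positive outside a compact set.
\end{enumerate}
\end{theorem}

\subsection*{Previous proofs}
A tangent flow at infinity describes the soliton only where the conjugate heat
kernel is concentrated. The main difficulty is to show that these regions
cover all of $M$ except a compact set.

The proof in \cite{BCDMZ} shows that the necks around $H_n$-centers at nearby
times overlap, using Perelman's Harnack inequality and Bamler's Gaussian heat
kernel bound. It then needs $M$ to have only one end. For manifolds this is a
theorem of Munteanu and Wang \cite{MW}. For orbifolds it is proved in an
appendix, which uses a further $\F$-limit, a splitting theorem for singular
flows, and Hamilton's theorem on three-manifolds. Linear decay is deduced from
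the growth estimate of Munteanu and Sesum \cite{MS} and an argument of Brendle
\cite{Bre}. Uniqueness uses the discreteness of the possible limits in the
$\F$-distance and, in the Ricci-flat case, a theorem of Cheeger and Naber
\cite{CN}.

Uniqueness of cylindrical tangent flows at infinity is now known for much more
general ancient flows, by the analytic work of Fang and Li \cite{FL} and of
Bamler and Lai \cite{BL}. For smooth solitons with tangent flow
$\Sph^{n-1}\times\R$, Chan and Lai \cite[Lemma~2.2]{CL} give a brief derivation
of (a) by sweeping out an end with level sets of $f$. Their derivation quotes
the two main steps. The existence of a worldline along which the flow converges
to the cylinder is taken from the PDE--ODI theory of \cite{BL}, and
connectedness at infinity is taken from \cite{MW}.

\subsection*{What is new}
The contribution of this paper is the proof. Normalize $R+|\nabla f|^2=1$.
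The tools just listed are replaced by two estimates, each proved in a few
lines.

\begin{enumerate}
\item The conjugate heat kernel at time $-\tau$, viewed as a measure $\mu_\tau$
on $(M,g)$, satisfies $\int(f-\tau)^2\,d\mu_\tau\le2\tau$
(Lemma~\ref{variance}). So the neck at scale $\sqrt\tau$ lies at the level
$f=\tau$. This puts the necks in order along an end and gives the rate of
curvature decay.
\item If the boundary of a region satisfies $H+\partial_\nn f\ge1+\delta$, then
the region lies within distance $3/\delta$ of its boundary (Lemma~\ref{cap}).
A level set of $f$ in a neck has $H+\partial_\nn f=1+\frac12R+o(R)$. So there
is no other end. The argument is the same for manifolds and orbifolds.
\end{enumerate}

For uniqueness we only need the list of possible limits to be countable. This
also covers the Ricci-flat case.

Besides standard facts about solitons and heat kernels, we use Bamler's general
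theory of tangent flows and the classification of three-dimensional shrinkers.
Both are stated in Section~\ref{setting}, and both are also starting points of
\cite{BCDMZ}. We use no result proved in \cite{BCDMZ}.

Several ideas are borrowed. Splitting the limit by rescaling $f$, and proving
uniqueness by an intermediate value argument, come from \cite{BCDMZ}. So does
the computation in Section~\ref{positivity}, whose conclusion goes back to Deng
and Zhu \cite{DZ}. Level sets are used to sweep out the end as in \cite{CL}.
Lemma~\ref{cap} is a weighted version of the classical inradius estimate; see
\cite{Kas,LW}. A statement related to Lemma~\ref{variance}, locating
$\ell$-centers when $f$ is assumed to be comparable to $r$, appears in
\cite[\S2]{ZZ}.

\section{Setting and quoted results}\label{setting}

Scalar curvature is bounded below along a closed Ricci flow, so a singularity
model has $R\ge0$. By Hamilton's identity, $R+|\nabla f|^2$ is constant. If the
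constant is zero, then $f$ is constant and $g$ is Ricci-flat; we call this the
\emph{static case}. Otherwise we scale $g$ so that the constant is $1$. With
$L=\Delta+\nabla_{\nabla f}$, and since $\Delta f=R$, we then have
\begin{equation}\label{basic}
R+|\nabla f|^2=1,\qquad |\nabla f|\le1,\qquad Lf=1 .
\end{equation}

The set of tangent flows at infinity does not depend on the base point
\cite[\S6]{CMZ}, and time translations of $g(t)$ are induced by
diffeomorphisms. So we fix a base point $(o,0)$ with $o\in M_\reg$, and we
arrange that $f(o)=0$. Let $\nu_t$, $t<0$, be the conjugate heat kernel
measures based at $(o,0)$. They are probability measures. We move them to the
fixed space $(M,g)$ by setting
\[
\mu_\tau=(\Phi_{-\tau})_*\nu_{-\tau},\qquad
X_\tau=(M,\tau^{-1/2}d_g,\mu_\tau)\qquad(\tau>0).
\]
The metric measure space $X_\tau$ is the time $-1$ slice of the rescaled flow
$(M,\tau^{-1}g(\tau t),\nu_{\tau t})$.

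A function $w(\Phi_t(x),t)$ solves the heat equation of $g(t)$ exactly when
$\partial_tw=Lw$, and the conjugate heat kernel represents bounded solutions of
the heat equation \cite[Theorem~2.4(d)]{BamS}. Hence $\mu_\tau$ is the usual
minimal heat kernel measure of $L$, based at $o$. We use two standard
properties of it.

\begin{enumerate}
\item[(H1)] The map $\tau\mapsto\mu_\tau$ is continuous in total variation.
Indeed, the densities are continuous in $\tau$ and have mass one, so
Scheff\'e's lemma applies.
\item[(H2)] If $w\ge0$ is smooth and $\partial_tw\ge Lw$ on $M\times[0,\tau]$,
then $\int w(\cdot,0)\,d\mu_\tau\le w(o,\tau)$. Indeed, the maximum principle
gives this for the Dirichlet heat kernels of a compact exhaustion, and these
increase to the minimal heat kernel.
\end{enumerate}

A \emph{tangent flow at infinity} is an $\F$-limit of the rescaled flows along
some sequence $\tau_i\to\infty$.

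\begin{factA}[Bamler]
Every sequence $\tau_i\to\infty$ has a subsequence along which the rescaled
flows $\F$-converge, and along which the following hold.
\begin{enumerate}
\item[(i)] The limit is the self-similar flow of a complete connected shrinker
$(N^4,h,\varphi)$, $\Ric_h+\nabla^2\varphi=\frac12h$, on an orbifold with
isolated singularities. Its measure at time $-1$ is the probability measure
$m=(4\pi)^{-2}e^{-\varphi}dV_h$. Either $R_h>0$, or $(N,h)=\R^4/G$ for a finite
group $G\subset O(4)$.
\item[(ii)] $X_{\tau_i}\to(N,d_h,m)$ in the Gromov--$W_1$ distance, and hence
in the Gromov--Prokhorov distance $d_{GP}$.
\item[(iii)] There are embeddings $\psi_i$ into $M_\reg$, defined on open sets
that exhaust $N_\reg$, such that $\tau_i^{-1}\psi_i^*g\to h$ and
$\psi_i^*\mu_{\tau_i}\to m$ locally smoothly on $N_\reg$.
\end{enumerate}
\end{factA}

See \cite[Theorems~2.5, 2.40 and~2.46]{BamS} and
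\cite[\S\S6.8, 7 and~9.4]{BamC}. These results apply because a tangent flow at
infinity of a singularity model is again a noncollapsed limit of closed Ricci
flows \cite[Theorem~6.58]{BamC}. They concern general four-dimensional
singularity models and make no use of the steady soliton equation. Recall that
$d_{GP}$ is a metric on isomorphism classes of complete separable metric spaces
with a probability measure of full support \cite{GPW}.

\begin{factB}[Perelman \cite{Per}, Ni--Wallach \cite{NW}, Cao--Chen--Zhu \cite{CCZ}]
Every complete smooth three-dimensional gradient shrinking Ricci soliton is a
finite quotient of $\R^3$, of the round $\Sph^2\times\R$, or of the round
$\Sph^3$.
\end{factB}

\section{The position of the heat kernel}

In this section we exclude the static case, so \eqref{basic} holds.

\begin{lemma}\label{variance}
For every $\tau>0$ we have $\int_M(f-\tau)^2\,d\mu_\tau\le2\tau$.
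\end{lemma}

\begin{proof}
Let $w=(f+t-\tau)^2+2t$. By \eqref{basic},
$(\partial_t-L)w=2-2|\nabla f|^2\ge0$. Since $w(\cdot,0)=(f-\tau)^2$ and
$w(o,\tau)=2\tau$, the claim follows from (H2).
\end{proof}

\begin{lemma}\label{split}
In Fact A, $N$ is smooth. After passing to a subsequence, there is an isometric
splitting $N=N'\times\R$, with coordinate $s$ on $\R$, such that
\[
u_i:=\frac{f\circ\psi_i-\tau_i}{\sqrt{\tau_i}}\longrightarrow s
\quad\text{locally smoothly}
\]
and $\varphi=\varphi'+s^2/4$, where $\varphi'$ is a shrinker potential on $N'$.
\end{lemma}

\begin{proof}
Let $h_i=\tau_i^{-1}\psi_i^*g$. By \eqref{basic}, the soliton equation and
Lemma~\ref{variance},
\[
|du_i|_{h_i}^2=1-\tau_i^{-1}R_{h_i},\qquad
\nabla^2_{h_i}u_i=\tau_i^{-1/2}\Ric_{h_i},\qquad
\int u_i^2\,d(\psi_i^*\mu_{\tau_i})\le2 .
\]
By Fact A(iii), the first and third relations bound $u_i$ locally on $N_\reg$,
and the second bounds its higher derivatives. So a subsequence converges
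locally smoothly to a function $u$ on $N_\reg$ with
\[
|\nabla u|=1,\qquad\nabla^2u=0,\qquad\int u^2\,dm\le2 .
\]

Suppose that $N$ has a singular point. In an orbifold chart around it,
$\nabla u$ lifts to a parallel unit vector field on a punctured ball. This
field has bounded coordinate derivatives, so it extends continuously to the
origin. Its value there is a unit vector fixed by the local group. This is
impossible, because the singularity is isolated.

Thus $N$ is a complete manifold with a parallel unit gradient field, and it
splits as $N'\times\R$ with $s=u$. The shrinker equation gives
$d(\partial_s\varphi)=\frac12ds$. Hence $\varphi=\varphi'+(s-b)^2/4$ for a
constant $b$ and a shrinker potential $\varphi'$ on $N'$. Under $m$, the
coordinate $s$ is therefore Gaussian with mean $b$ and variance $2$. So
$2+b^2=\int s^2\,dm\le2$, and $b=0$.
\end{proof}

\section{Uniqueness of the tangent flow}\label{uniqueness}

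\emph{Only countably many limits $(N,h,m)$ are possible.}
In the static case $R_h=0$, so $N=\R^4/G$ by Fact A(i). Otherwise
Lemma~\ref{split} and Fact B apply. In all cases, $N$ is the quotient of
$\R^4$, $\Sph^2\times\R^2$ or $\Sph^3\times\R$ by a finite group $G$. On the
cover, the shrinker equation fixes the radius of the sphere. It also forces
$\varphi=|y|^2/4+\mathrm{const}$, where $y$ is the Euclidean coordinate with a
suitable origin. The constant is fixed by $m(N)=1$. Since $G$ preserves
$\varphi$, it lies in $O(4)$, $O(3)\times O(2)$ or $O(4)\times O(1)$,
respectively. Each of these compact Lie groups has only countably many
conjugacy classes of finite subgroups. This proves the assertion.

\emph{Only one limit occurs.}
Let $Y=(N,d_h,m)$ be one limit, and put $\rho(\tau)=d_{GP}(X_\tau,Y)$. The curve
$X_\tau$ is continuous for $d_{GP}$, by (H1) and because rescaling a metric
measure space is a continuous operation. So $\rho$ is continuous, and
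$\liminf_{\tau\to\infty}\rho=0$. Suppose that
$A:=\limsup_{\tau\to\infty}\rho>0$. For each $a\in(0,A)$, the intermediate
value theorem gives $\tau_i\to\infty$ with $\rho(\tau_i)=a$. By Fact A(ii),
some limit then lies at distance exactly $a$ from $Y$. This produces
uncountably many limits, a contradiction.

Hence every limit is isomorphic to $Y$. The distance determines $h$, and the
measure then determines $\varphi$. So the tangent flow at infinity is unique.

\section{The necks form an end}\label{end}

From now on the tangent flow at infinity is $S\times\R$, with
$S=\Sph^3/\Gamma$. It is not flat, so we are not in the static case.

\begin{lemma}\label{necks}
Let $0<\epsilon<\frac12$. For every sufficiently large $\tau$ there is an
$\epsilon$-neck $\Psi_\tau$ at scale $\sqrt\tau$ such that
\begin{equation}\label{adapted}
f(\Psi_\tau(\theta,s))=\tau+s\sqrt\tau
\qquad\text{and}\qquad
\mu_\tau\bigl(\Psi_\tau(S\times(-2,2))\bigr)>\tfrac12 .
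\end{equation}
\end{lemma}

\begin{proof}
It suffices to find such necks along a subsequence of any given sequence
$\tau_i\to\infty$. By uniqueness, we may apply Fact A and Lemma~\ref{split}
with $(N,h)=(S\times\R,\bar g)$. The line factor of the cylinder is the kernel
of its Ricci tensor, so $N'=S$. The maps $F_i(\theta,s)=(\theta,u_i(\theta,s))$
converge locally smoothly to the identity. Hence, for large $i$, the embedding
$\Psi_{\tau_i}=\psi_i\circ F_i^{-1}$ is defined on
$S\times[-\epsilon^{-1},\epsilon^{-1}]$ and is an $\epsilon$-neck. It satisfies
the first condition in \eqref{adapted} by construction. The measure in the
second condition tends to $(4\pi)^{-1/2}\int_{-2}^2e^{-s^2/4}\,ds>0.8$.
\end{proof}

For each large $\tau$ choose one such neck $\Psi_\tau$, with accuracy
$\epsilon(\tau)\to0$ as $\tau\to\infty$. The choice need not be continuous in
$\tau$. Put
\[
\Sigma_\tau=\Psi_\tau(S\times\{0\}),\qquad
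U_\tau=\Psi_\tau(S\times(-2,2)),\qquad
I_\tau=(\tau-2\sqrt\tau,\ \tau+2\sqrt\tau).
\]
Note that $f=\tau$ on $\Sigma_\tau$.

\begin{lemma}\label{tube}
For every large $T$, the set $E=\bigcup_{\tau\ge T}\Sigma_\tau$ is a closed
domain in $M$ with boundary $\Sigma_T$, and $f\colon E\to[T,\infty)$ is proper.
\end{lemma}

\begin{proof}
Let $J\subset I_\tau$ be a nonempty interval. By \eqref{adapted}, the set
$U_\tau\cap f^{-1}(J)\cong S\times J$ is connected. It is open in $f^{-1}(J)$.
It is also closed in $f^{-1}(J)$, because $f\notin I_\tau$ on
$\partial U_\tau$. So it is a connected component of $f^{-1}(J)$.

Fix $\tau$ and let $\sigma$ be close to $\tau$. By \eqref{adapted} and (H1),
both $U_\sigma$ and $U_\tau$ have $\mu_\sigma$-measure greater than $\frac12$,
so they intersect. For $J=I_\sigma\cap I_\tau$, the components
$U_\sigma\cap f^{-1}(J)$ and $U_\tau\cap f^{-1}(J)$ therefore meet, and so they
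coincide. Since $\sigma\in J$, we obtain
\[
\Sigma_\sigma=U_\tau\cap\{f=\sigma\}\qquad
\text{for all $\sigma$ close to $\tau$.}
\]

Thus each $\tau\ge T$ has a neighborhood $J$ in $[T,\infty)$, which we may take
to be a compact interval, such that
$E\cap f^{-1}(J)=U_\tau\cap f^{-1}(J)\cong S\times J$. It follows that $f|_E$
is proper, and hence that $E$ is closed. It also follows that
$E\setminus\Sigma_T$ is open, and that $E$ agrees with $\{f\ge T\}$ near
$\Sigma_T$.
\end{proof}

\section{The rest of the soliton is compact}

\begin{lemma}\label{cap}
Let $\Omega\subset M$ be an open domain whose boundary $\Sigma$ is a nonempty
compact smooth hypersurface in $M_\reg$. Let $\nn$ be the outward unit normal
and $H=\operatorname{div}_\Sigma\nn$ the mean curvature. If
\[
H+\partial_\nn f\ge1+\delta\quad\text{on }\Sigma
\]
for some $\delta>0$, then $d(x,\Sigma)\le3/\delta$ for all $x\in\Omega$. In
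particular, $\overline\Omega$ is compact.
\end{lemma}

\begin{proof}
By density we may assume that $x$ is regular. Let
$\gamma\colon[0,\ell]\to\overline\Omega$ be a shortest path from $\Sigma$ to
$x$, with unit speed. Then $\gamma'(0)=-\nn$.

The path avoids the singular points. Otherwise, lift it to a geodesic through
the origin of an orbifold chart, and move the outgoing half by a nontrivial
element of the local group. This gives a lift with a corner, which can be
shortened.

Let $\eta(t)=1-t/\ell$, and let $e_1,e_2,e_3$ be parallel orthonormal fields
normal to $\gamma$. Summing the second variation inequality over the fields
$\eta e_j$ gives
\[
H(\gamma(0))+\int_0^\ell\eta^2\Ric(\gamma',\gamma')\,dt
\le3\int_0^\ell(\eta')^2\,dt=\frac3\ell .
\]
Put $v=f\circ\gamma$. Then $v''=\Ric(\gamma',\gamma')$,
$v'(0)=-\partial_\nn f$, and $v'\ge-1$ by \eqref{basic}. The function
$-(\eta^2)'$ is nonnegative and has integral $1$. Hence
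\[
\int_0^\ell\eta^2v''\,dt
=\partial_\nn f-\int_0^\ell(\eta^2)'\,v'\,dt\ge\partial_\nn f-1 .
\]
Therefore $\delta\le H+\partial_\nn f-1\le3/\ell$. Finally,
$\overline\Omega$ is closed and bounded, and $M$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and (b)]
Let $\nn=\nabla f/|\nabla f|$. By \eqref{adapted}, in the charts $\Psi_\tau$
the field $\sqrt\tau\,\nn$ converges to $\partial_s$. So, uniformly on
$\Sigma_\tau$ as $\tau\to\infty$,
\begin{equation}\label{asymp}
\tau R\to\tfrac32,\qquad\tau\Ric(\nn,\nn)\to0,\qquad
\tau|{\Rm}|\to|{\Rm_{\bar g}}|>0 .
\end{equation}
The second fundamental form of the level set $\Sigma_\tau$ is the restriction
of $\nabla^2f/|\nabla f|=\Ric/\sqrt{1-R}$. Hence on $\Sigma_\tau$
\[
H+\partial_\nn f=\frac{R-\Ric(\nn,\nn)}{\sqrt{1-R}}+\sqrt{1-R}
=1+\frac3{4\tau}+o(\tau^{-1}).
\]
Fix a large $T$, and let $E$ be as in Lemma~\ref{tube}. Then Lemma~\ref{cap}
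applies to $\Omega=M\setminus E$, so $M\setminus E$ has compact closure.

Consequently, as $x\to\infty$ in $M$, we have $x\in E$ and, by properness,
$f(x)\to\infty$. Such a point lies on $\Sigma_{f(x)}$, so it is a center of the
$\epsilon(f(x))$-neck $\Psi_{f(x)}$. This proves (a).

Let $r=d(o,\cdot)$. Since $|\nabla f|\le1$ and $f(o)=0$, we have $f\le r$.
Conversely, the flow line of $-\nabla f/|\nabla f|^2$ starting at $x\in E$
stays in $E$ until it reaches $\Sigma_T$. By \eqref{basic} and \eqref{asymp},
$|\nabla f|\to1$ uniformly on $\Sigma_\tau$, so this path has length
$(1+o(1))f(x)$. Hence $f/r\to1$ at infinity. Now \eqref{asymp}, with
$\tau=f(x)$, gives $rR\to\frac32$ and $r|{\Rm}|\to|{\Rm_{\bar g}}|$. This
proves (b).
\end{proof}

\section{Positivity of the curvature operator}\label{positivity}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
We use orthonormal frames, with the convention that $R_{ijji}$ is a sectional
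curvature. Commuting derivatives in $\Ric=\nabla^2f$ gives
\begin{equation}\label{codazzi}
R_{ijlk}\nabla_lf=\nabla_iR_{jk}-\nabla_jR_{ik}.
\end{equation}
Contract this with $\nabla_jf$, and use the standard steady soliton identities
$R_{jk}\nabla_jf=-\frac12\nabla_kR$ and $LR_{ik}=-2R_{ijlk}R_{jl}$. The result
is the steady case of an identity of Hamilton \cite[\S3]{Ham}:
\begin{equation}\label{harnack}
R_{ijlk}\nabla_jf\,\nabla_lf
=\Delta R_{ik}-\tfrac12\nabla_i\nabla_kR+2R_{ijlk}R_{jl}-R_{ij}R_{jk}.
\end{equation}

The right sides of \eqref{codazzi} and \eqref{harnack} involve only the metric.
On $(S\times\R,\bar g)$ the first vanishes, and the second equals
$\frac12g_S-\frac14g_S=\frac14g_S$. At a point of $\Sigma_\tau$, choose a
$g$-orthonormal frame with $e_4=\nn$. Since
$\tau^{-1}\Psi_\tau^*g\to\bar g$ smoothly and $|\nabla f|\to1$, scaling gives,
for $i,j,k,l\le3$,
\[
\tau R_{ijlk}\to\tfrac14(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}),
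\qquad
\tau^{3/2}R_{ij4k}\to0,
\qquad
\tau^2R_{i44k}\to\tfrac14\delta_{ik},
\]
uniformly on $\Sigma_\tau$. The first limit is the curvature of $g_S$. The
other two follow from \eqref{codazzi} and \eqref{harnack}.

Now consider the basis of $\Lambda^2$ consisting of
$\sqrt\tau\,e_i\wedge e_j$ for $i<j\le3$ and $\tau\,e_k\wedge e_4$ for $k\le3$.
In this basis, the matrix of the quadratic form of the curvature operator
converges to $\frac14$ times the identity. So the curvature operator is
positive on $\Sigma_\tau$ for all large $\tau$. We have shown that these
hypersurfaces cover the complement of a compact set. This proves (c) and
completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
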